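\documentclass[oneside,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumerate,tikz}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathbf W}
\newcommand{\dd}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}

\title{The trace-reinforced ants process need not converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the trace-reinforced ants process, successive random walks go from a nest $N$ to a source of food $F$ in a finite graph, and each walk adds one to the weight of every edge it has used. Kious, Mailler and Schapira conjectured that the normalised weights have a deterministic limit on every graph with no multiple edges at $F$. Their main theorem proves this for tree-like graphs in which $N$ and $F$ are adjacent.

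We settle the conjecture for each value of the distance between $N$ and $F$. (1) At distance one, it holds on all graphs, and the ants find the shortest path if and only if every cycle through $N$ also contains $F$. (2) At every distance $d\ge2$, it is false: there is a simple series-parallel graph on which, almost surely, the normalised weights have no limit at all. (3) On an arbitrary graph, we determine which edges have a positive limiting weight whenever a limit exists. In the counterexample, long paths respond with a delay to changes at their endpoints, and this makes every equilibrium unstable.
\end{abstract}

\section{Introduction and main results}

{\bf Context:}
The ants processes of Kious, Mailler and Schapira~\cite{KMSa,KMS} model a colony that learns its way to a source of food through pheromones. Ants leave the nest one after the other, and each of them walks at random until it meets the food, favouring the edges that its predecessors reinforced. The outcome depends on which edges an ant reinforces. If it reinforces the loop-erasure of its reversed trajectory, the colony finds the geodesics of any series-parallel graph~\cite{KMSa}. We consider the rule of~\cite{KMS}, in which an ant reinforces all the edges it has crossed. The central question about this rule is the following.

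\begin{conjecture}[{\cite[Conjecture 1.1]{KMS}}]\label{conj}
On any finite graph with no multiple edges at $F$, the edge weights at time $n$, divided by $n$, converge almost surely to a deterministic vector. If $N$ and $F$ are at distance at least $2$, all the coordinates of this vector are positive.
\end{conjecture}

The main theorem of that paper, \cite[Theorem 1.3]{KMS}, covers the case when $N$ and $F$ are adjacent and deleting $F$ leaves a tree. The conjecture is also proved there for two parallel paths and for two small graphs, the cone and the lozenge. To our knowledge, no other case had been decided. The later papers of Mailler and Varin~\cite{MV} and of Armfield and Mailler~\cite{AM} concern loop-erased rules.

\medskip
{\bf Main contribution:}
We disprove Conjecture~\ref{conj}, and show that it stays false if the limit is allowed to be random. For each $d\ge 2$, Theorem~\ref{th:div} gives a simple series-parallel graph, with $N$ and $F$ at distance $d$, on which the normalised weights \emph{almost surely do not converge}.

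The condition $d\geq2$ is sharp. Theorem~\ref{th:one} proves the conjecture on \emph{every} graph in which $N$ and $F$ are adjacent. It removes the tree assumption from \cite[Theorem 1.3]{KMS}, identifies the limit, and says exactly when the ants find the shortest path. Both results use Theorem~\ref{th:support}, which describes the support of any limit on any graph.

\medskip
{\bf Discussion:}
Reinforced processes that do not converge are known when one is free to design the interaction: see Bena\"im and Hirsch~\cite{BH} for urns and Bena\"im~\cite{Ben} for vertex-reinforced walks. Here the rule is fixed, every walk is reversible, and only the graph can be chosen. Our result contrasts with the convergence theorems for urns interacting on a graph, such as those of~\cite{BBCL} and, for sub-linear reinforcement on infinite graphs,~\cite{Qin}.

We take from~\cite{KMS} the description of the process as a stochastic approximation. The starting point of our construction is their finding that the equilibrium weights decay geometrically along a path \cite[Theorem 1.5]{KMS}. Because of this decay, the conductance of a long path is very sensitive to the voltages at its ends. We use paths that the ants enter from both ends. Such a path feels its two ends after two different delays, and we arrange for the two effects to have opposite signs. Every equilibrium is then unstable, and Pemantle's theorem~\cite{Pem} rules out convergence.

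We do not describe the set of accumulation points in the counterexample. We also leave open whether the limit must be deterministic on those graphs, with no multiple edges at $F$, on which it exists.

\subsection{Definition of the model and main results}

Let $\G=(V,E)$ be a finite connected graph, with no loops but possibly with multiple edges, and let $N\ne F$ be two vertices. Initially $W_e(0)=1$ for all $e\in E$. Given the past, the $(n+1)$-th ant performs the random walk with conductances $\W(n)=(W_e(n))_{e\in E}$, from $N$ until it hits $F$. Writing $\gamma(n+1)$ for the set of edges it crosses, we set
\[W_e(n+1)=W_e(n)+\mathbf 1_{e\in\gamma(n+1)}.\]
Let $\H$ be the graph obtained by deleting $F$ and its edges. The ants never leave the component of $N$ in $\H$ before they stop, so we assume throughout that $\H$ is connected. A \emph{bridge} of $\H$ is an edge that lies on no cycle of $\H$, where two parallel edges count as a cycle.

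\begin{definition}\label{def:star}
Let $\B$ be the set of neighbours of $F$. Let $U$ be the vertex set of the component of $N$ in $\H\setminus\B$, with $U=\varnothing$ if $N\in\B$. Let $\B_0$ be the set of vertices of $\B$ that are equal to $N$ or adjacent to $U$. Delete from $\H$ all bridges with no endpoint in $U$, and let $\H_*$ be the component of $N$ in what remains. We let $E_*$ consist of the edges of $\H_*$ and the edges between $\B_0$ and $F$.
\end{definition}

\begin{theorem}\label{th:support}
On any graph $\G$, almost surely on the event that $\W(n)/n$ has a limit $\chi$,
\[\{e\in E\colon \chi_e>0\}=E_*.\]
\end{theorem}

For an edge $e$ of $\H$, let $\G^e$ and $\H^e$ be obtained from $\G$ and $\H$ by deleting $e$ and joining each of its endpoints to a new vertex $\partial$. Both new edges get the weight of $e$. For non-negative weights $w$ on $\H$, let $\mathcal C_e(w)$ be the effective conductance between $N$ and $\partial$ in $\H^e$.

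\begin{theorem}\label{th:one}
Let $\G$ be any graph in which exactly one edge $a$ joins $N$ and $F$. Then $\W(n)/n$ converges almost surely to a deterministic vector $\chi$. We have $\chi_a=1$, and $\chi_e=0$ for the other edges at $F$. On $\H$, the vector $\chi$ is the unique non-negative solution of
\[\chi_e=\frac{\mathcal C_e(\chi)}{1+\mathcal C_e(\chi)}\qquad(e\in E(\H))\]
whose support is the edge set of the $2$-edge-connected component of $N$ in $\H$. In particular, $W_e(n)/n\to0$ for all $e\neq a$ if and only if $N$ lies on no cycle of $\H$.
\end{theorem}

When $\H$ is a tree, this is \cite[Theorem 1.3]{KMS}. For the cone, $\H$ is a double edge, $\mathcal C_e(x,x)=3x/2$, and we recover the value $1/3$ of \cite[Proposition 1.4]{KMS}.

We now describe the counterexample (see Figure~\ref{fig}). The graph $\G(L,M)$ has a third marked vertex $P$. It consists of a path of two edges from $N$ to $F$, a path of two edges from $P$ to $F$, and $M$ paths of $L$ edges from $N$ to $P$, which we call \emph{strands}. All these paths have disjoint interiors.

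\begin{figure}[ht]\centering
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt}]
\node[dot,label=left:$N$] (N) at (0,0) {};
\node[dot,label=right:$P$] (P) at (6,0) {};
\node[dot,label=below:$F$] (F) at (3,-2.6) {};
\node[dot] (A) at (1.5,-1.3) {};
\node[dot] (B) at (4.5,-1.3) {};
\draw (N)--node[below left]{$a_1$}(A)--node[below left]{$a_2$}(F);
\draw (P)--node[below right]{$b_1$}(B)--node[below right]{$b_2$}(F);
\foreach \x in {-15,-5,5,15} \draw[dashed] (N) to[bend left=\x] (P);
\node at (3,.85) {$M$ strands of length $L$};
\end{tikzpicture}
\caption{The graph $\G(L,M)$.}\label{fig}
\end{figure}

\begin{theorem}\label{th:div}
Let $\mu<(1+\sqrt2)^{1/2}$ be close enough to $(1+\sqrt2)^{1/2}$, and let $L$ be large enough, depending on $\mu$. Then, on $\G(L,\lceil\mu^L\rceil)$,
\[\mathbb P\big(\W(n)/n\text{ converges}\big)=0.\]
Moreover, for every $d\ge2$, the same holds on some simple series-parallel graph in which $N$ and $F$ are at distance~$d$.
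\end{theorem}

\noindent{\bf Notation:} We set $\hat\W(n)=\W(n)/(n+2)$. Inequalities between vectors are coordinatewise. We use standard facts on electrical networks, for which we refer to \cite[Chapter 2]{LP}.

\section{Preliminaries}

\subsection{Crossing probabilities}
For $w\in(0,\infty)^E$, let $p_e(w)$ be the probability that the walk with conductances $w$, started at $N$, has crossed $e$ by the time it hits $F$. Set $q_e=p_e/w_e$. Let $G(x,y)$ be the mean number of visits to $y$ before hitting $F$, starting from $x$, divided by the total weight at $y$. Then $G$ is symmetric, $G(x,y)\le G(x,x)$, and $G(x,x)$ is the effective resistance between $x$ and $F$. The function $g=G(N,\cdot)$ is the voltage of the unit current from $N$ to $F$.

If $e$ joins $b$ to $F$, then $q_e=g(b)$. If $e$ is an edge of $\H$ with endpoints $x,y$, let $g^e$ be the analogue of $g$ for the walk on $\G^e$ killed on $\{F,\partial\}$. Jumping to $\partial$ corresponds to crossing $e$ for the first time. The Markov property thus gives
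\begin{equation}\label{eq:q}
q_e=g^e(x)+g^e(y),\qquad g(z)=g^e(z)+w_e\,g^e(x)G(y,z)+w_e\,g^e(y)G(x,z).
\end{equation}
It follows that
\begin{equation}\label{eq:qbounds}
0\le g(z)-g^e(z)\le p_e\,G(z,z),\qquad \frac{g(x)}{1+w_eG(x,x)}\le q_e\le 2G(N,N).
\end{equation}
We write $p_e(n)$, $q_e(n)$, $G_n$, $g_n$, $g_n^e$ for these quantities at $w=\hat\W(n)$.

\subsection{Two martingales}
The law of large numbers for martingales with bounded increments gives, almost surely,
\begin{equation}\label{eq:lln}
\hat W_e(n)=\frac1n\sum_{k<n}p_e(k)+o(1).
\end{equation}
To follow small weights we take logarithms, as is usual near the boundary for urns (see, e.g.,~\cite{BBCL}).

\begin{lemma}\label{lem:log}
Almost surely, for each $e\in E$, there is a finite $c_e$ such that
\[\log \hat W_e(n)=\Lambda_e(n)+o(1),\qquad\text{where}\quad \Lambda_e(n):=c_e+\sum_{k<n}\frac{q_e(k)-1}{k+2}.\]
\end{lemma}
\begin{proof}
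Let $I_k=(W_e(k+1)-W_e(k))/W_e(k)$. Its conditional mean is $q_e(k)/(k+2)$, and $\sum_k I_k^2\le\sum_{j\ge1}j^{-2}$. Hence $\sum_{k<n}(I_k-q_e(k)/(k+2))$ is a martingale bounded in $L^2$, and it converges. Moreover, $\sum_{k<n}I_k=\sum_{1\le j<W_e(n)}1/j$ differs from $\log W_e(n)$ by a convergent sequence, and so does $\sum_{k<n}1/(k+2)$ from $\log(n+2)$.
\end{proof}

\subsection{Unstable equilibria}
We use the following case of Pemantle's theorem.

\begin{theorem}[{\cite[Theorem 1]{Pem}}]\label{th:pem}
Let $(X_n)$ be an adapted process in an open subset of a finite-dimensional affine space, with
\[X_{n+1}=X_n+\frac{f(X_n)+\varepsilon_{n+1}}{n+3},\]
where $f$ is smooth and $(\varepsilon_n)$ is a uniformly bounded martingale difference sequence. Let $x$ be a zero of $f$ at which the differential of $f$ has an eigenvalue with positive real part. Assume that there is $c>0$ such that $\mathbb E[(y\cdot\varepsilon_{n+1})^+\mid\mathcal F_n]\ge c$ for all unit tangent vectors $y$, whenever $X_n$ is in some fixed neighbourhood of $x$. Then $\mathbb P(X_n\to x)=0$.
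\end{theorem}

\section{The surviving edges: proof of Theorem~\ref{th:support}}

Fix a realisation for which Lemma~\ref{lem:log} holds and $\hat\W(n)\to\chi$. Say that $e$ \emph{survives} if $\chi_e>0$. Lemma~\ref{lem:log} has two immediate consequences:
\begin{equation}\label{eq:rates}
\liminf_n q_e(n)\le1\text{ for all }e;\qquad \text{if $e$ survives and $q_e(n)$ converges, its limit is }1.
\end{equation}

Let $K$ be the set of vertices joined to $N$ by a path of surviving edges of $\H$, and let $Y=V\setminus(K\cup\{F\})$. An ant that visits $Y$ crosses an edge between $K$ and $Y$, so no edge with an endpoint in $Y$ survives. Since some edge at $F$ survives, $K$ is joined to $F$ by a surviving edge. For $x\in K$, the functions $G_n(x,\cdot)$ are therefore bounded, and each of their subsequential limits solves on $K$ Kirchhoff's equations for $\chi$. Thus $G_n$ and $g_n$ converge on $K$ to the functions $G$ and $g$ of the network $\chi$.

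The proof has four steps. In {\bf (1)} we treat the edges at $U$ and at $F$, and in {\bf (2)} the bridges. In {\bf (3)} we show that the walks rarely reach $F$ from $Y$. In {\bf (4)} we deduce that all edges of $\H_*$ survive.

\medskip
{\bf (1)} Let $\B_1\subseteq K$ be the set of vertices joined to $F$ by a surviving edge. By~\eqref{eq:rates}, $g=1$ on $\B_1$. So, on $K$, the function $g-1$ is the Green's function from $N$ of the walk with conductances $\chi$ killed on $\B_1$. In particular $g\ge1$, and $U':=\{x\in K\colon g(x)>1\}$ is the set of vertices joined to $N$ by a surviving path in $\H\setminus\B_1$.

If an edge $e$ at $x\in U'$ did not survive, we would have $\liminf q_e(n)\ge g(x)>1$, by~\eqref{eq:qbounds} or, for an edge to $F$, because $q_e(n)=g_n(x)$. This contradicts~\eqref{eq:rates}. So all edges at $U'$ survive. Hence $U'$ is the component of $N$ in $\H\setminus\B_1$ (empty if $N\in\B_1$), and it does not meet $\B$. This gives $U'=U$ and $\B_0\subseteq\B_1$. We have shown that
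\begin{equation}\label{eq:flat}
\text{all edges with an endpoint in $U$ survive, and $g=1$ on $K\setminus U$.}
\end{equation}
A vertex of $\B_1\setminus\B_0$ would send a positive current to $F$ and, by~\eqref{eq:flat}, receive none. Thus $\B_1=\B_0$. Parallel edges at $F$ have the same $q_e(n)$, so by Lemma~\ref{lem:log} they survive together. The surviving edges at $F$ are therefore those of $E_*$.

\medskip
{\bf (2)} Let $e=\{x,y\}$ be a bridge of $\H$ with no endpoint in $U$, and with $x$ on the side of $N$. Then $g^e_n(y)=0$. If $e$ survived, then $x,y\in K$, and~\eqref{eq:q} would give
\[q_e(n)=\frac{g_n(x)}{1+\hat W_e(n)G_n(y,x)}\longrightarrow\frac1{1+\chi_eG(y,x)}<1,\]
which contradicts~\eqref{eq:rates}. Hence all surviving edges of $\H$ belong to $\H_*$.

\medskip
{\bf (3)} Let $\delta_n(x)$ be the probability that the walk with conductances $\hat\W(n)$, started at $x$, hits $F$ before $K$; it vanishes on $K$. A walk from $Y$ can enter $K$ only in $K\setminus U$, so~\eqref{eq:flat} gives
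\begin{equation}\label{eq:gY}
g_n(y)=1-\delta_n(y)+o(1)\qquad(y\in Y).
\end{equation}
Call a sequence $(s_n)$ \emph{negligible} if $\sum_{k<n}|s_k|/(k+2)=o(\log n)$. Call a vertex $x$ of $\H$ \emph{good} if $G_n(x,x)\le n^{o(1)}$ and $(\delta_n(x))$ is negligible. We claim that all vertices of $\H$ are good. Those of $K$ are. It is thus enough to consider an edge $e=\{x,y\}$ with $x$ good and $y\in Y$, and to show that $y$ is good.

Fix $\epsilon>0$. At the times $k$ when $\hat W_e(k)\le k^{-\epsilon}$, the bound~\eqref{eq:qbounds} gives $q_e(k)\ge1-\delta_k(x)-o(1)$. Apply Lemma~\ref{lem:log} between $n$ and the last time $m\le n$ at which $\hat W_e(m)>m^{-\epsilon}$, taking $m=1$ if there is none. We get $\log\hat W_e(n)\ge-(\epsilon+o(1))\log n$. As $\epsilon$ is arbitrary,
\[G_n(y,y)\le G_n(x,x)+1/\hat W_e(n)\le n^{o(1)}.\]

Next, a walk from $y$ exits through a given edge $f=\{b,F\}$ with probability at most $G_n(y,y)\hat W_f(n)$. It does so before hitting $K$ with probability at most $\delta_n(b)$. Hence
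\begin{equation}\label{eq:delta}
\delta_n(y)\le |E|\,G_n(y,y)\,n^{-\epsilon}+\sum_{f=\{b,F\},\ b\in Y}\delta_n(b)\,\mathbf 1\{\hat W_f(n)>n^{-\epsilon}\}.
\end{equation}
For such an edge $f$, Lemma~\ref{lem:log} and~\eqref{eq:gY} give
\[\sum_{k\le m}\frac{\delta_k(b)}{k+2}=-\log\hat W_f(m)+o(\log m).\]
Use this at the last time $m\le n$ at which $\hat W_f(m)>m^{-\epsilon}$, if any. Summing~\eqref{eq:delta}, we obtain $\sum_{k<n}\delta_k(y)/(k+2)\le(|E|\epsilon+o(1))\log n$. So $y$ is good.

\medskip
{\bf (4)} Suppose that some edge of $\H_*$ does not survive. Since $\H_*$ is connected, we can choose it with an endpoint in $K$. By~\eqref{eq:flat} it has no endpoint in $U$, so it lies on a cycle of $\H$. Following this cycle until it returns to $K$, we find a path $e_1,\dots,e_\ell$ of non-surviving edges, with interior in $Y$ and with both ends, possibly equal, in $K$. For $r\in(0,\infty)^\ell$, set
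\[\Xi_k(r)=\frac{r_k}{r_1+\dots+r_k}+\frac{r_k}{r_k+\dots+r_\ell},\]
and let $r_k(n)=1/\hat W_{e_k}(n)$. We claim that, for some negligible sequence $(s_n)$,
\begin{equation}\label{eq:ear}
q_{e_k}(n)\ge\Xi_k(r(n))-s_n\qquad(1\le k\le\ell).
\end{equation}

Let $e=e_k$. By~\eqref{eq:qbounds}, $p_e(n)\to0$ and $g_n^e\ge1-o(1)$ on $K$. For an endpoint $x$ of $e$, let $\pi_n(x)$ be the probability that the walk on $\H^e$ started at $x$ hits $K$ before $\partial$. Couple this walk with the walk on $\G^e$ until the latter jumps to $F$. As $g_n^e$ is harmonic on $Y$, we get $g^e_n(x)\ge\pi_n(x)-\delta_n(x)-o(1)$. The sum of $\pi_n$ over the two endpoints of $e$ is $r_k(n)$ times the effective conductance between $K$ and $\partial$ in $\H^e$. By Rayleigh's principle, this sum is at least $\Xi_k(r(n))$. With Step (3), this proves~\eqref{eq:ear}.

Now $\Xi_k(r)>1$ if and only if $r_k^2>(\sum_{j<k}r_j)(\sum_{j>k}r_j)$. This holds for all $k$ at the vector $r^*_k=(2\ell^2)^{-3^{\ell-k}}$, for which the right-hand side is at most $\ell^2(r_k^*)^3$. So $\min_k\Xi_k(r^*)=1+c$ with $c>0$. Set
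\[\Lambda(n)=\min_{1\le k\le \ell}\big(\Lambda_{e_k}(n)+\log r_k^*\big),\]
and let $k$ attain the minimum at time $n+1$. The increments of the $\Lambda_e$ tend to zero. By Lemma~\ref{lem:log}, we thus have $r_j(n)/r_k(n)\le(1+o(1))\,r_j^*/r_k^*$ for all $j$, whence $\Xi_k(r(n))\ge1+c-o(1)$. Therefore
\[\Lambda(n+1)-\Lambda(n)\ge\frac{q_{e_k}(n)-1}{n+2}\ge\frac{c-s_n-o(1)}{n+2}.\]
This forces $\Lambda(n)\to+\infty$, which is impossible since $\hat W_e(n)\le1$. \qed

\section{Distance one: proof of Theorem~\ref{th:one}}

By \cite[Proposition 2.8]{KMS}, if $N$ and $F$ are adjacent, then $\hat W_f(n)\to0$ almost surely for each edge $f$ that contains $F$ but not $N$. Hence $\hat W_a(n)\to1$, and $p_f(n)\le\hat W_f(n)/\hat W_a(n)\to0$ for these edges. Coupling the walk with the walk on the graph from which they are deleted, we get, for $e\in E(\H)$,
\begin{equation}\label{eq:Gamma}
p_e(n)=\Gamma_e(\hat\W(n))+o(1),\qquad\text{where}\quad\Gamma_e:=\frac{\mathcal C_e}{1+\mathcal C_e}.
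\end{equation}
In the rest of this section, all vectors are restricted to $E(\H)$.

By Dirichlet's principle, $\mathcal C_e$ is continuous, non-decreasing and homogeneous of degree one. Thus $\Gamma$ is continuous and non-decreasing, and $\Gamma_e(sw)<s\Gamma_e(w)$ if $s>1$ and $\Gamma_e(sw)>0$. A classical argument for such maps (see~\cite{Kra}) gives
\begin{equation}\label{eq:compare}
w\le\Gamma(w),\quad \Gamma(w')\le w',\quad \operatorname{supp}w\subseteq\operatorname{supp}w'\quad\Longrightarrow\quad w\le w'.
\end{equation}
Indeed, if the largest ratio $s=w_e/w'_e$ exceeded $1$, we would have $0<w_e\le\Gamma_e(sw')<s\Gamma_e(w')\le sw'_e=w_e$.

\begin{lemma}\label{lem:persist}
Almost surely, for every $e\in E(\H)$, if $\limsup\hat W_e(n)>0$ then $\liminf\hat W_e(n)>0$.
\end{lemma}
\begin{proof}
Let $w$ be an accumulation point of $(\hat\W(n))$, with support $S$. We show that the weights of the edges of $S$ stay away from zero. Let $z$ be the coordinatewise supremum of all accumulation points that vanish outside $S$. Its support is $S$.

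Let $w'=\lim\hat\W(n_j)$ be one of these points, and let $\epsilon>0$. Since $\W$ is non-decreasing, $\hat\W(k)$ tends to zero outside $S$, uniformly for $\epsilon n_j\le k\le n_j$. Hence $\hat\W(k)\le z+o(1)$ in this range, and \eqref{eq:lln} and~\eqref{eq:Gamma} give $w'_e\le\epsilon+\Gamma_e(z)$. It follows that $z\le\Gamma(z)$.

Choose $s\in(0,1)$ so small that $y=sz$ satisfies $2y<w$ on $S$. On $S$ we have $\Gamma_e(y)>s\Gamma_e(z)\ge y_e$, so $\Gamma(y)\ge(1+2c)y$ for some $c\in(0,1)$. Take a large $n_0$ with $\hat\W(n_0)\ge2y$. Suppose that there is a first time $n>n_0$ at which $\hat W_e(n)<y_e$ for some $e\in S$. Let $m\in[n_0,n)$ be the last time at which $\hat W_e(m)\ge(1+c)y_e$. For $m<k<n$, monotonicity and~\eqref{eq:Gamma} give $p_e(k)\ge(1+c)y_e>\hat W_e(k)$. Thus $\Lambda_e(n)\ge\Lambda_e(m)-1/(m+2)$, while $\log\hat W_e$ has dropped by at least $\log(1+c)$. For $n_0$ large, this contradicts Lemma~\ref{lem:log}.
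\end{proof}

Let $\overline w$ and $\underline w$ be the coordinatewise upper and lower limits of $\hat\W(n)$. By \eqref{eq:lln} and~\eqref{eq:Gamma}, $\overline w\le\Gamma(\overline w)$ and $\Gamma(\underline w)\le\underline w$. The two vectors have the same support by Lemma~\ref{lem:persist}, so they are equal by~\eqref{eq:compare}. Thus $\hat\W(n)$ converges almost surely to a fixed point of $\Gamma$.

By Theorem~\ref{th:support}, the support of this fixed point is $E(\H_*)$. Here $U=\varnothing$, so $\H_*$ is the $2$-edge-connected component of $N$. By~\eqref{eq:compare}, at most one fixed point has this support, so the limit is deterministic. Finally, $\H_*$ has no edge if and only if $N$ lies on no cycle of $\H$. \qed

\section{Many long strands: proof of Theorem~\ref{th:div}}

An \emph{equilibrium} is a vector $w\in(0,1]^E$ such that $p(w)=w$. Theorem~\ref{th:div} rests on the following deterministic statement.

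\begin{proposition}\label{prop:unstable}
Let $\mu$ and $L$ be as in Theorem~\ref{th:div}. At every equilibrium of $\G(L,\lceil\mu^L\rceil)$, the differential of $w\mapsto p(w)-w$ is invertible and has an eigenvalue with positive real part.
\end{proposition}

In Subsection~\ref{sub:eq} we write the equations and choose $\mu$, and in Subsection~\ref{sub:loc} we locate all the equilibria. The linearised equations on a strand involve a Markov chain, which we study in Subsection~\ref{sub:chain}. We prove Proposition~\ref{prop:unstable} in Subsection~\ref{sub:unstable}, and deduce the theorem in Subsection~\ref{sub:end}.

\subsection{The equilibrium equations and the choice of $\mu$}\label{sub:eq}

{\bf The four outer edges.} We write $a_1,a_2,b_1,b_2$ both for the edges of Figure~\ref{fig} and for their weights. Let $\rho_i$ be the resistance of strand $i$, and set
\[\frac1\rho=\sum_{i=1}^M\frac1{\rho_i},\qquad \frac1\kappa=\frac1{a_1}+\frac1{a_2},\qquad\frac1{\kappa'}=\frac1{b_1}+\frac1{b_2},\qquad\frac1\sigma=\rho+\frac1{\kappa'}.\]
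The crossing probabilities of the outer edges depend on the strands only through $\rho$. The four equations $1/w_e=1/p_e$ read
\begin{equation}\label{eq:outer}
\frac1{a_1}=1+\frac\sigma{a_1},\qquad\frac1{a_2}=1+\frac\sigma\kappa,\qquad\frac1{b_1}=1+\kappa\Big(\rho+\frac1{b_1}\Big),\qquad\frac1{b_2}=1+\frac\kappa\sigma.
\end{equation}
Set $\alpha=1-\sigma$ and $\beta=1-\kappa$. The first equation gives $a_1=\alpha$, and subtracting it from the second gives $a_2=\alpha^2$. The second and fourth give $b_2=1-\alpha^2$, and subtracting the third from the fourth gives $b_1=b_2/\beta$. Hence
\begin{equation}\label{eq:curve}
\kappa=\frac{\alpha^2}{1+\alpha},\qquad \kappa'=\frac{1-\alpha^2}{1+\beta},\qquad\rho=\frac{\alpha-\beta}{1-\alpha^2},\qquad g(N)=1+\alpha,\qquad g(P)=1+\beta.
\end{equation}
As $\rho>0$, we have $\alpha\in(\alpha_0,1)$, where $\alpha_0=1/\sqrt2$. Conversely, each such $\alpha$ gives a solution of~\eqref{eq:outer}. As functions of $\alpha$,
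\[\beta>\tfrac12,\qquad \beta'=(1+\alpha)^{-2}-1\in(-\tfrac34,0),\qquad\rho'>0.\]

The same eliminations apply to the linearisation of~\eqref{eq:outer} in the variables $(a_1,a_2,b_1,b_2,\rho)$. They show that each solution of the linearised system is tangent to the curve we have just parametrised by $\alpha$. Since $\rho'>0$,
\begin{equation}\label{eq:nondeg}
\text{at fixed $\rho$, the linearisation of~\eqref{eq:outer} has only the zero solution.}
\end{equation}

\medskip
{\bf A strand.} Fix a strand $i$. We omit $i$ from the notation when possible. Let $r_1,\dots,r_L$ be the inverses of its weights, in order from $N$ to $P$, and let $D=1/\rho-1/\rho_i$. If the strand is removed, the Green's function on $\{N,P\}$ becomes
\begin{equation}\label{eq:cavity}
\begin{pmatrix}u&v\\v&R\end{pmatrix}:=\frac1{\kappa\kappa'+D(\kappa+\kappa')}\begin{pmatrix}\kappa'+D&D\\D&\kappa+D\end{pmatrix}.
\end{equation}
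Note that $v\le\min(u,R)$. Set $r_0=u$, $r_{L+1}=R$, and
\[S_k=\sum_{j=0}^kr_j,\qquad T_k=\sum_{j=k}^{L+1}r_j,\qquad Z=u+\rho_i+R,\qquad x_k=\frac{r_k}{S_k},\qquad y_k=\frac{r_k}{T_k}.\]

Let $e$ be the $k$-th edge of the strand. In $\G^e$, the strand becomes a resistance $S_k-u$ from $N$ to $\partial$ and a resistance $T_k-R$ from $P$ to $\partial$. Send a unit current from $N$ to $\{F,\partial\}$, and let $j_1,j_2\ge0$ be the currents in these two resistances. Computing the voltages at $N$ and $P$ by superposition gives
\[S_kj_1+vj_2=u,\qquad vj_1+T_kj_2=v.\]
The crossing probability $p_k=j_1+j_2$ of $e$ is therefore
\begin{equation}\label{eq:pk}
p_k=\Big(\frac u{S_k}+\frac v{T_k}\Big)\,\frac{1-v(u+v)/(uT_k+vS_k)}{1-v^2/(S_kT_k)}.
\end{equation}
The two linear equations also give $\max(u/S_k,v/T_k)\le p_k\le u/S_k+v/T_k$. At an equilibrium $r_kp_k=1$, and so
\begin{equation}\label{eq:sandwich}
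\max(ux_k,vy_k)\le1\le ux_k+vy_k\qquad(1\le k\le L).
\end{equation}

\medskip
{\bf The choice of $\mu$.} The unstable eigenvalue will come from the following fact.

\begin{lemma}\label{lem:zero}
There is $t_0\in(1,1.01]$ such that, for $0<s\le0.95$ and $1<t<t_0$, the function
\[H_{s,t}(z)=1-e^{-z}-s(1-e^{-tz})\]
has a zero with positive real part.
\end{lemma}
\begin{proof}
As $t\to1$, $H_{s,t}(z)\to(1-s)(1-e^{-z})$, uniformly in $s$ and on compact sets. By Rouch\'e's theorem, if $t_0$ is close enough to $1$, there is a zero $z$ with $|z-2\pi i|<1/50$. It satisfies $e^{-z}=1-s+se^{-tz}$. If $x=-\Re z$ were positive, taking moduli would give $e^x-1\le s(e^{tx}-1)\le stxe^{tx}<x$, which is absurd. If $\Re z=0$, equality in the triangle inequality gives $e^{-tz}=e^{-z}=1$. Then $z=2\pi i$ and $t$ is an integer, which is false.
\end{proof}

Let $\phi(x)=1/\log(1+1/x)$, and let $\Phi(\alpha)=\phi(\alpha)+\phi(\beta(\alpha))$ on $[\alpha_0,1]$. Since $\phi(x)$ is the logarithmic mean of $x$ and $x+1$, it lies strictly between $\sqrt{x(x+1)}$ and $x+1/2$. So $\phi'(x)=\phi(x)^2/(x(x+1))$ belongs to $(1,4/3)$ for $x\ge1/2$. As $|\beta'|\le3/4$, the function $\Phi$ is strictly increasing. Also, $\beta(\alpha_0)=\alpha_0$, and $e^{1/\Phi(\alpha_0)}=(1+\sqrt2)^{1/2}$.

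We may thus write $\mu=e^{1/\Phi(\alpha_*)}$, where $\alpha_*>\alpha_0$ is close to $\alpha_0$. Set $\beta_*=\beta(\alpha_*)<\alpha_*$ and
\[\tau_N=\frac{\phi(\alpha_*)}{\alpha_*\Phi(\alpha_*)},\qquad\tau_P=\frac{\phi(\beta_*)}{\beta_*\Phi(\alpha_*)},\qquad\omega=\frac{1+\alpha_*}{1+\beta_*}\,|\beta'(\alpha_*)|.\]
The function $\phi(x)/x$ is strictly decreasing, so $\tau_P>\tau_N$. As $\alpha_*\downarrow\alpha_0$, we have $\tau_P/\tau_N\to1$ and
\[\omega\, e^{1/(4\beta_*)}\longrightarrow(4\sqrt2-5)\,e^{\sqrt2/4}=0.935\ldots\]
From now on, we fix $\alpha_*$ so close to $\alpha_0$ that
\begin{equation}\label{eq:choice}
1<\tau_P/\tau_N<t_0\qquad\text{and}\qquad\omega\, e^{1/(4\beta_*)}\le0.95.
\end{equation}

\subsection{Location of the equilibria}\label{sub:loc}
Let $M=\lceil\mu^L\rceil$. In this subsection and the next two, we take any sequence of values of $L$ tending to infinity, and one equilibrium for each of them. All estimates are uniform in the strand. We do not assume that different strands carry the same weights.

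By Rayleigh's principle and~\eqref{eq:curve},
\begin{equation}\label{eq:apriori}
\tfrac32<1+\alpha\le u\le1/\kappa<4,\qquad \Big(\kappa'+\frac1{\rho+1/\kappa}\Big)^{-1}\le R\le\frac1{\kappa'}.
\end{equation}
The function $(1+\rho)(1-\alpha^2)=1-\alpha^2+\alpha-\beta$ is continuous and positive on $[\alpha_0,1]$. Thus $1/\kappa'\asymp1+\rho$, and hence $R\asymp1+\rho$.

The ratio $S_k/T_k$ increases with $k$. Let $m$ be the number of $k\in\{1,\dots,L\}$ with $S_k\le T_k$, and let $\theta=7/8$. For $k\le m$ we have $y_k\le x_k$, so~\eqref{eq:sandwich} gives $x_k\ge1/8$. Likewise, $y_k\ge1/8$ for $k>m$. Using~\eqref{eq:sandwich} once more, we obtain
\begin{equation}\label{eq:profile}
\begin{aligned}
S_{k-1}&\le\theta S_k,& S_k/T_k&\le\theta^{m-k},& ux_k&=1+O(\theta^{m-k})&&(1\le k\le m),\\
T_{k+1}&\le\theta T_k,& T_k/S_k&\le\theta^{k-m-1},& vy_k&=1+O(\theta^{k-m})&&(m<k\le L).
\end{aligned}
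\end{equation}
Summing $\log(S_k/S_{k-1})=-\log(1-x_k)$ over $k\le m$ gives
\begin{equation}\label{eq:m}
m=\phi(u-1)\log S_m+O(1).
\end{equation}

\begin{lemma}\label{lem:location}
As $L\to\infty$, we have $\alpha\to\alpha_*$, $u\to1+\alpha_*$ and $v\to1+\beta_*$. Moreover, $\rho\asymp R\asymp1$, $Z\sim\rho_i=\mu^{L+o(L)}$, and $m/L\to\phi(\alpha_*)/\Phi(\alpha_*)$.
\end{lemma}
\begin{proof}
We first show that $\min_i\rho_i/(1+\rho)\to\infty$. Otherwise, along a subsequence, some strand $i$ has $\rho_i=O(1+\rho)$. As $\rho_i\ge L$, we get $\rho\to\infty$ and $\alpha\to1$. By~\eqref{eq:apriori}, $u\to2$ for all strands. On strand $i$ we have $\theta^{-(L-m)}\le T_{m+1}/R=O(1)$. So $m=L-O(1)$, and $\rho_i\ge2^{L-o(L)}$ by~\eqref{eq:m}. On the other hand, $x_k\le1/u$ shows that every strand has resistance at most $2^{L+o(L)}$, so $\rho\le2^{L+o(L)}/M$. This contradicts $\rho_i=O(1+\rho)$.

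Consequently $D\rho\to1$ and $Z\sim\rho_i$. If $D$ is replaced by $1/\rho$ in~\eqref{eq:cavity}, then $u$ and $v$ become $g(N)$ and $g(P)$. Hence
\[u=1+\alpha+o(1),\qquad v=1+\beta+o(1).\]
In particular, by~\eqref{eq:sandwich}, the ratios $S_k/S_{k-1}$ and $T_k/T_{k+1}$ are bounded. Thus $S_1$ and $T_L$ are $o(\rho_i)$, so that $1\le m<L$, and $S_m\asymp T_{m+1}\asymp Z$. Equation~\eqref{eq:m} and its analogue for $T$ now give
\begin{equation}\label{eq:length}
m=\phi(u-1)\log\rho_i+O(1),\qquad L-m=\phi(v-1)\log\frac{\rho_i}{1+\rho}+O(1).
\end{equation}

Suppose that $\alpha\to\bar\alpha\in[\alpha_0,1]$ along a subsequence. Some strand has $\rho_i\le M\rho$, and some strand has $\rho_i\ge M\rho$. If $\bar\alpha<\alpha_*$, then $\rho$ is bounded above, and~\eqref{eq:length} for the first strand gives $L\le(\Phi(\bar\alpha)+o(1))\log M$. If $\bar\alpha>\alpha_*$, then $\rho$ is bounded away from zero, and the second strand gives $L\ge(\Phi(\bar\alpha)-o(1))\log M$. Both are impossible, since $L\sim\Phi(\alpha_*)\log M$ and $\Phi$ is strictly increasing. So $\alpha\to\alpha_*$. The remaining claims follow from \eqref{eq:curve} and~\eqref{eq:length}.
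\end{proof}

Since $S_k+T_k\ge Z$ and $S_kT_k\ge Z/2$, the last factor in~\eqref{eq:pk} is $1+O(1/Z)$. In particular,
\begin{equation}\label{eq:nu}
\nu_k:=ux_k+vy_k=1+O(1/Z).
\end{equation}

\subsection{A Markov chain on a strand}\label{sub:chain}
For $1\le k\le L$ and $0\le j\le L+1$, set
\[A_k=\frac{uT_k}{uT_k+vS_k}=\frac{ux_k}{\nu_k},\qquad B_k=1-A_k=\frac{vy_k}{\nu_k},\qquad Q(k,j)=A_k\frac{r_j}{S_k}\mathbf 1_{j\le k}+B_k\frac{r_j}{T_k}\mathbf 1_{j\ge k}.\]
Let $(X_n)$ be the Markov chain with kernel $Q$, stopped at the time $\tau$ when it hits $\{0,L+1\}$. Unless stated otherwise, its initial law is $\mathbb P(X_0=k)=r_k/Z$ for $0\le k\le L+1$. From $k$, it makes a \emph{left step} with probability $A_k$ and a \emph{right step} with probability $B_k$; either may leave it at $k$. Let $h=\mathbb P(X_\tau=0)$.

The first lemma identifies $\tau_NL$ and $\tau_PL$ as the two delays.

\begin{lemma}\label{lem:delay}
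\begin{enumerate}[\rm(i)]
\item From any starting point, the mean number of visits to any site of $\{1,\dots,L\}$ is $O(1)$. In particular, $\mathbb E\tau=O(L)$ and $\mathbb E\tau^2=O(L^2)$.
\item Let $\tau^-$ and $\tau^+$ be the times spent in $[1,m]$ and in $[m+1,L]$. Then $\tau^-/L-\tau_N\mathbf 1_{X_\tau=0}$ and $\tau^+/L-\tau_P\mathbf 1_{X_\tau=L+1}$ tend to zero in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $(Y_n)$ be the chain that makes only left steps, started at $k\in[1,m]$. For $j<k$, when it first enters $[0,j]$, its position has law proportional to $r$ on $[0,j]$, independently of the past. So its numbers of visits $V_1,\dots,V_k$ to the sites $1,\dots,k$ are independent, with $\mathbb P(V_j\ge n)=x_j^n$ for $j<k$ and $\mathbb P(V_k\ge n+1)=x_k^n$. Recall that $x_j\le1/u\le2/3$.

Call a step of $X$ \emph{inward} if it is a right step from a site of $[1,m]$, or a left step from a site of $[m+1,L]$. We can couple $X$ and $Y$ until the first inward step. For $j\le m$, both $B_j$ and $-\log A_j$ are at most $vS_j/(uT_j)\le\theta^{m-j}$. By Jensen's inequality, the probability that there is no inward step is
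\[\mathbb E\prod_{j\le k}A_j^{V_j}\ge\exp\Big(-3\sum_{j\le m}\theta^{m-j}\Big)\ge e^{-24}.\]
The probability that the first inward step occurs at time $n$ is at most
\[\mathbb E[\theta^{m-Y_n};\,Y_n\ge1]\le\big((2+\theta)/3\big)^n.\]
Similar bounds, with other constants, hold from $k>m$. By the Markov property, the number of inward steps has a geometric tail and the time of the last one is tight, uniformly in $L$, in the strand and in the starting point. Since $\mathbb EV_j\le3$, this gives the first claim of (i). The bound on $\mathbb E\tau$ follows by summation, and that on $\mathbb E\tau^2$ by the Markov property.

By~\eqref{eq:profile}, a step from $k$ lands in $[0,\min(k,m)-d]$ with probability at most $\theta^d$, for $d\ge1$. The same bound holds for $[\max(k,m+1)+d,L+1]$. Likewise, $\mathbb P(X_0\le m-d)$ and $\mathbb P(X_0\ge m+1+d)$ are at most $\theta^d$. So $X_n-m$ is tight for each fixed $n$. Hence, outside an event of arbitrarily small probability, $X$ coincides after a bounded time with a one-directional chain started within bounded distance of $m$.

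For the left chain, the absorption time $\sum_jV_j$ has variance $O(L)$. By~\eqref{eq:profile} and Lemma~\ref{lem:location}, its mean is
\[\sum_{j=1}^m\frac{x_j}{1-x_j}+O(1)=\frac m{u-1}+O(1)=(\tau_N+o(1))L.\]
For the right chain, the mean is $(L-m)/(v-1)+O(1)=(\tau_P+o(1))L$. Chebyshev's inequality gives (ii).
\end{proof}

The second lemma compares the probabilities of the two exits.

\begin{lemma}\label{lem:odds}
We have $e^{-1/(4\beta_*)}-o(1)\le h/(1-h)\le O(1)$.
\end{lemma}
\begin{proof}
Let $h_k$ be the probability that $X_\tau=0$ starting from $k$, and let $I_k=\sum_{j=0}^kr_j(h_j-h)$. Then $I_0=u(1-h)$, $I_{L+1}=0$ and $I_L=Rh$. The equation $h_k=\sum_jQ(k,j)h_j$ reads
\[I_k-I_{k-1}=A_kx_kI_k-B_ky_kI_{k-1}.\]
We multiply the resulting ratios $I_k/I_{k-1}$, and use $\prod_{k=1}^L(1-x_k)=u/S_L$ and $\prod_{k=1}^L(1-y_k)=R/T_1$. This gives
\[\frac h{1-h}=\frac{S_L}{T_1}\prod_{k=1}^L\frac{1+\pi_k}{1+\pi'_k},\qquad\text{where}\quad\pi_k=\frac{A_ky_k}{1-y_k},\quad\pi'_k=\frac{B_kx_k}{1-x_k}.\]
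Here $S_L/T_1\to1$. Since $uT_k+vS_k\ge vZ$, we have $B_kx_k\le r_k/Z$ and $\pi_k=O(r_k/Z)$. The upper bound follows.

For the lower bound, the product is at least $\exp(-\sum_k(\pi_k'-\pi_k)^+)$, and
\[\pi'_k-\pi_k=B_kx_k\,\frac{\nu_k(A_k-B_k)-(u-v)}{v(1-x_k)(1-y_k)}.\]
The denominator is at least $v-vx_k-vy_k\ge v-\nu_k$. As $\tanh$ is $1$-Lipschitz and $u\ge v\ge1$,
\[A_k-B_k=\tanh\Big(\frac12\log\frac{uT_k}{vS_k}\Big)\le\frac{T_k-S_k}{T_k+S_k}+(u-v).\]
With~\eqref{eq:nu}, we get
\[(\pi'_k-\pi_k)^+\le\frac{r_k(T_k-S_k)^+}{(v-1)Z^2}+O\Big(\frac{r_k}{Z^2}\Big).\]
Finally, $r_k(T_k-S_k)=\int_{S_{k-1}}^{S_k}(Z-2x)\,\dd x$, so $\sum_kr_k(T_k-S_k)^+\le Z^2/4$. We conclude because $v-1\to\beta_*$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:unstable}}\label{sub:unstable}
Suppose that the conclusion fails along our sequence of equilibria. The coefficients $\rho/\rho_i$ sum to one. Passing to a subsequence, we may assume that the average of $h$ over the strands, with these coefficients, tends to some $\bar h$. By Lemma~\ref{lem:odds} and~\eqref{eq:choice},
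\begin{equation}\label{eq:st}
s:=\omega\,\frac{1-\bar h}{\bar h}\in(0,0.95],\qquad t:=\frac{\tau_P}{\tau_N}\in(1,t_0).
\end{equation}

We write $\dd$ for the first-order variation under a complex perturbation of the weights. At an equilibrium, $\lambda$ is an eigenvalue of the differential of $p(w)-w$ if and only if
\begin{equation}\label{eq:eigen}
\dd\log p_e=(1+\lambda)\,\dd\log w_e\qquad(e\in E)
\end{equation}
has a non-zero solution. We take $\lambda=z/L$, with $z$ in a fixed bounded subset of $\{\Re z\ge0\}$. Set $\eta=-\dd\log\rho$ and $\eta_i=-\dd\log\rho_i$, so that
\begin{equation}\label{eq:close}
\eta=\sum_{i=1}^M\frac\rho{\rho_i}\,\eta_i.
\end{equation}
We treat $\eta$ as a free variable. We solve~\eqref{eq:eigen} on the outer edges in {\bf (1)} and on each strand in {\bf (2)}, and we impose~\eqref{eq:close} in {\bf (3)}.

\medskip
{\bf (1)} By~\eqref{eq:nondeg} at $\alpha_*$, for large $L$ the four outer equations determine the four outer variations. They are linear in $\eta$ and analytic in $z$. Take $\eta=1$. Since $\lambda\to0$ and $\alpha\to\alpha_*$, these variations converge to the tangent vector of the curve~\eqref{eq:curve} at $\alpha_*$ for which $\dd\log\rho=-1$. Along this tangent vector,
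\begin{equation}\label{eq:signs}
\dd\log g(N)=-c,\qquad\dd\log g(P)=c\,\omega,\qquad\text{where}\quad c=\frac{\rho(\alpha_*)}{(1+\alpha_*)\rho'(\alpha_*)}>0.
\end{equation}

\medskip
{\bf (2)} On strand $i$, let $\xi_k=-\dd\log r_k$ for $1\le k\le L$. Then
\[\eta_i=\frac1{\rho_i}\sum_{k=1}^Lr_k\xi_k,\qquad\dd\log D=\eta+\frac{\eta-\eta_i}{D\rho_i}.\]
We insert this in~\eqref{eq:cavity}, with $\eta=1$, and use~\eqref{eq:signs}. Up to terms of the form $O(1/Z)\,\eta_i$, we find
\[\dd\log u=-c+o(1),\qquad\dd\log v=c\,\omega+o(1),\qquad\dd\log R=O(1).\]
The logarithm of the last factor in~\eqref{eq:pk} has derivatives $O(1/Z)$ with respect to $\log u$, $\log v$, $\log S_k$ and $\log T_k$. The logarithmic variation of the first factor is
\[A_k\,\dd\log u+B_k\,\dd\log v-A_k\frac{\dd u}{S_k}-B_k\frac{\dd R}{T_k}+\sum_{j=1}^LQ(k,j)\xi_j.\]
With $Q$ restricted to $\{1,\dots,L\}$, the equations~\eqref{eq:eigen} on the strand thus take the form
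\begin{equation}\label{eq:linear}
(1+\lambda-Q-\mathcal R)\,\xi=f.
\end{equation}
Here $\mathcal R$ has operator norm $O(1/Z)$ on $\ell^\infty$, and $f$ is analytic in $z$, with
\[f_k=-cA_k+c\,\omega B_k+O(1/S_k+1/T_k)+o(1)\]
uniformly in $k$. Let $\bar f_k=-c$ for $k\le m$ and $\bar f_k=c\,\omega$ for $k>m$. By~\eqref{eq:profile}, and because $S_k\ge k$ and $T_k\ge L+1-k$,
\begin{equation}\label{eq:fbar}
\|f\|_\infty=O(1),\qquad\sum_{k=1}^L|f_k-\bar f_k|=o(L).
\end{equation}

As $|1+\lambda|\ge1$, Lemma~\ref{lem:delay}(i) shows that $(1+\lambda-Q)^{-1}=\sum_{n\ge0}(1+\lambda)^{-n-1}Q^n$ has norm $O(L)$. Since $Z$ is exponentially large in $L$, equation~\eqref{eq:linear} has a unique solution. It is analytic in $z$ and within $O(L^2/Z)$ of $(1+\lambda-Q)^{-1}f$. Using~\eqref{eq:fbar}, Lemma~\ref{lem:delay}(i) and $Z\sim\rho_i$, we get
\[\frac{\eta_i}L=\frac1L\,\mathbb E\sum_{n<\tau}\Big(1+\frac zL\Big)^{-n-1}\bar f_{X_n}+o(1).\]
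The variables $\tau/L$ are bounded in $L^2$, so Lemma~\ref{lem:delay}(ii) yields
\begin{equation}\label{eq:response}
\frac{\eta_i}L=-c\,h\int_0^{\tau_N}e^{-zx}\,\dd x+c\,\omega(1-h)\int_0^{\tau_P}e^{-zx}\,\dd x+o(1).
\end{equation}

\medskip
{\bf (3)} Let $\Theta_L(z)$ be the right-hand side of~\eqref{eq:close} for the solution just constructed with $\eta=1$. Steps (1) and (2) also show that $\eta=0$ forces all variations to vanish. Hence $z/L$ is an eigenvalue if and only if $\Theta_L(z)=1$. The functions $\Theta_L/L$ are analytic and locally uniformly bounded. Averaging~\eqref{eq:response} over the strands gives
\[\frac{\Theta_L(z)-1}L\longrightarrow-c\,\bar h\,\frac{H_{s,t}(\tau_Nz)}z.\]
At $z=0$, the limit is to be read as $-c\,\bar h\,\tau_N(1-st)$, which is non-zero because $st<1$. So $0$ is not an eigenvalue for large $L$. By~\eqref{eq:st} and Lemma~\ref{lem:zero}, the limit has a zero $z_0$ with $\Re z_0>0$. By the theorems of Vitali and Hurwitz, $\Theta_L-1$ has a zero $z_L\to z_0$, and $z_L/L$ is an eigenvalue with positive real part. This contradicts the choice of the sequence. \qed

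\subsection{Proof that the weights do not converge}\label{sub:end}
Fix $L$ as in Proposition~\ref{prop:unstable}. The equilibria are isolated, so there are at most countably many. In Definition~\ref{def:star}, the set $U$ consists of all the vertices of the strands, and so $E_*=E$. By Theorem~\ref{th:support} and~\eqref{eq:lln}, almost surely, if $\hat\W(n)$ converges then its limit is an equilibrium. It remains to show that each given equilibrium is the limit with probability zero.

The process $\hat\W(n)$ lives in the affine space $\{w_{a_2}+w_{b_2}=1\}$, and
\[\hat\W(n+1)=\hat\W(n)+\frac{p(\hat\W(n))-\hat\W(n)+\varepsilon_{n+1}}{n+3},\qquad\varepsilon_{n+1}=\mathbf 1_{\gamma(n+1)}-p(\hat\W(n)).\]
The map $p$ is smooth on positive weights. Since $p_{a_2}+p_{b_2}\equiv1$, the eigenvector given by Proposition~\ref{prop:unstable} lies in the complexified tangent space $\{y_{a_2}+y_{b_2}=0\}$.

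We check the assumption on the noise in Theorem~\ref{th:pem}. For each edge $e\notin\{a_2,b_2\}$, there are two possible traces that differ only by $e$. Indeed, the ant can follow a self-avoiding path from $N$ that ends with $e$, turn back just before or just after $e$, and then go from $N$ to $F$ by a route that avoids $e$. So, if $y\cdot\mathbf 1_\gamma$ takes the same value on all possible traces, then $y_e=0$ for all these edges, and then $y_{a_2}=y_{b_2}$. For a tangent vector, this means $y=0$.

Thus, for each unit tangent vector $y$, the centred variable $y\cdot\varepsilon_{n+1}$ is not constant, and its positive part has positive conditional mean. This mean is continuous in $y$ and in the weights, so it is bounded below near the equilibrium. Theorem~\ref{th:pem} applies and proves the first claim of Theorem~\ref{th:div}.

The graph $\G(L,M)$ is simple and series-parallel, with $N$ and $F$ at distance $2$. For $d>2$, attach a path of $d-2$ edges to $N$ and move the nest to its other end. Each ant reaches $N$, and each of its excursions into the new path returns to $N$. The weights of the old edges therefore evolve as the ants process on $\G(L,M)$, and almost surely their normalised values do not converge. \qed

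\end{document}
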